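\documentclass[11pt]{article}

\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\spn}[1]{\|#1\|_{\mathrm{sp}}}
\newcommand{\Toep}{\mathcal{T}}

\numberwithin{equation}{section}

\title{A short proof of the likelihood expansion for\\ Brownian motions with a small lead-lag effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Koike determined the local behavior of the likelihood ratio for a small time lag between two correlated Brownian motions, sampled at high frequency with or without Gaussian measurement errors. We give a short, self-contained proof of his theorem that treats all noise levels together. The hard part of the original proof is the evaluation of the information. We observe that the matrices whose traces are needed differ from Toeplitz matrices by matrices of rank at most eight, so that one spectral norm bound reduces the evaluation to two elementary integrals. We also correct two misprints in the statement and relax the condition on the noise variance.
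\vspace{3mm}

\noindent\textit{Keywords and phrases}: Lead-lag effect; Local asymptotic normality; Low-rank perturbation; Microstructure noise; Toeplitz matrix.
\end{abstract}

\section{Introduction}

Fix $\rho$ with $0<|\rho|<1$ and take two-sided standard Brownian motions $B^1,B^2$ with correlation $\rho$. They are jointly Gaussian and centered, with
\begin{equation}\label{kernel}
E[B^k_sB^l_t]=\frac{\rho_{kl}}{2}\bigl(|s|+|t|-|s-t|\bigr),\qquad \rho_{11}=\rho_{22}=1,\quad\rho_{12}=\rho_{21}=\rho.
\end{equation}
For a lag $\vartheta\in\mathbb{R}$ put $\vartheta_1=\max\{-\vartheta,0\}$ and $\vartheta_2=\max\{\vartheta,0\}$. The observations are
\begin{equation}\label{model}
X_i=B^1_{i/n-\vartheta_1}+\sqrt{v_n}\,\epsilon^1_i,\qquad
Y_i=B^2_{i/n-\vartheta_2}+\sqrt{v_n}\,\epsilon^2_i,\qquad i=1,\dots,n,
\end{equation}
where $v_n\geq0$ and the $\epsilon^k_i$ are standard normal, independent of each other and of $(B^1,B^2)$. Write $\mathbb{P}_{n,\vartheta}$ for the law of $\mathbf{Z}_n=(X_1,\dots,X_n,Y_1,\dots,Y_n)^\top$ and $C_n(\vartheta)$ for its covariance matrix.

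Without noise, \eqref{model} belongs to the class of lead-lag models of \citet{HRY}. The noise is modeled as in \citet{GJ}, who proved local asymptotic normality (LAN) for the scale parameter. For the lag, \citet[Theorem 2.1]{Koike} found a rate $r_n$, constants $I_\gamma,J_\gamma$ and statistics $\mathsf{T}_n,\mathsf{S}_n$ such that, under $\mathbb{P}_{n,0}$,
\begin{gather}
\log\frac{\mathrm{d}\mathbb{P}_{n,r_nu_n}}{\mathrm{d}\mathbb{P}_{n,0}}
=u_n\mathsf{T}_n+|u_n|\mathsf{S}_n-\frac{u_n^2}{2}(I_\gamma+J_\gamma)+o_p(1),\label{expansion}\\
(\mathsf{T}_n,\mathsf{S}_n)\xrightarrow{d}\mathcal{N}(0,I_\gamma)\otimes\mathcal{N}(0,J_\gamma)\label{CLT}
\end{gather}
whenever $u_n$ is bounded. His proof is the only one we know. It passes to an auxiliary model with endogenous noise by a Hellinger distance estimate, and then computes the information in a discrete cosine basis. The skew-symmetric matrix that carries the sign of the lag is far from diagonal in that basis, so its off-diagonal entries have to be summed. The computation takes seven lemmas on trigonometric sums and matrix norms, several of which split into cases according to the noise level.

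Replacing traces by integrals is an old theme, going back to \citet{GS} and surveyed by \citet{GST}. In particular, \citet{Taniguchi} obtained a bounded error for fixed ARMA spectral densities. Here the spectral densities change with $n$, and the ratio of their extreme values diverges when the noise dominates. \citet{CM} allow dependence on $n$, but their LAN theorem concerns univariate models that are smooth in the parameter and does not cover \eqref{model}.

We prove \eqref{expansion}--\eqref{CLT} with no auxiliary model and no trigonometric sums. Each trace in the information is the trace of a product of four matrices, and this product is Toeplitz up to rank eight. The error in replacing the trace by an integral is therefore controlled by the size of the whole product, however badly conditioned the factors are. Apart from this, the proof uses only linear algebra, calculus and L\'evy's continuity theorem.

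Several ingredients are borrowed. From \citet{Koike} we keep the passage to sums and differences of increments, the entrywise count that bounds the error of linearizing $C_n(\vartheta)$, and, up to negligible terms, the statistics $\mathsf{T}_n,\mathsf{S}_n$. Lemma \ref{lem:gauss} is the standard expansion of a Gaussian likelihood, as in \citet{Davies}. Computing with Toeplitz matrices modulo low rank is also classical; see \citet{Widom} and \citet{Tyrtyshnikov}. \citet{SW} use rank and operator norm bounds in a LAN proof for a different model. Our contribution is to show that this device removes the difficulty from Koike's theorem.

Section \ref{section:main} states and proves the theorem. The information is computed in Section \ref{section:appendix}.

\subsection*{General notation}

We write $E_m$ for the identity matrix of order $m$, $M^{ij}$ for the entries of a matrix $M$, and $\spn{M}$, $\|M\|_F$ for its spectral and Frobenius norms. We use $\|LMN\|_F\leq\spn{L}\|M\|_F\spn{N}$ without comment. Inequalities between symmetric matrices refer to quadratic forms. The letters $\sigma,\tau$ range over $\{+,-\}$, and $n$ is always taken sufficiently large.

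\section{Main result}\label{section:main}

Assume that
\begin{equation}\label{assumption}
\gamma_n:=nv_n\to\gamma\in[0,\infty],\qquad v_n=o(n).
\end{equation}
The second condition is weaker than the boundedness of $v_n$ required by \citet{Koike}. Let $N_n=n$ if $\gamma<\infty$ and $N_n=\sqrt{n/v_n}$ if $\gamma=\infty$. In both cases $N_n\to\infty$, and the rate is $r_n=N_n^{-3/2}$. Put $a_\pm=1\pm\rho$. For $0<\gamma<\infty$ let $b_\pm=\sqrt{a_\pm/(a_\pm+4\gamma)}$ and
\begin{equation}\label{def:IJ}
I_\gamma=\frac{\rho\bigl(\sqrt{a_+(a_++4\gamma)}-\sqrt{a_-(a_-+4\gamma)}-2\rho\bigr)}{8\gamma^2},\qquad
J_\gamma=\frac{\rho^2}{16\gamma^2}\sum_\sigma(2-3b_\sigma+b_\sigma^3).
\end{equation}
At the endpoints let
\begin{equation}\label{def:ends}
I_0=\frac{\rho^2}{2(1-\rho^2)},\quad
J_0=\frac{3\rho^2}{4}\sum_\sigma\frac{1}{a_\sigma^2},\quad
I_\infty=\frac{\rho^2}{2(\sqrt{a_+}+\sqrt{a_-})},\quad
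J_\infty=0.
\end{equation}

\begin{rmk}\label{rmk:misprints}
These definitions correct two misprints in the arXiv text of \citet{Koike}. For $\vartheta<0$, his display (1.1) has $B^1_{i/n-\vartheta}$, while his covariance formulas are those of $B^1_{i/n-|\vartheta|}$, as in \eqref{model}. His display (2.2) omits the factor $\rho^2$ from $J_\gamma$, although his (2.7) and Lemma 4.6 produce it. Remark \ref{rmk:forced} shows that both corrections are necessary.
\end{rmk}

\begin{theorem}\label{thm:main}
Under \eqref{assumption}, the statistics $\mathsf{T}_n,\mathsf{S}_n$ defined in \eqref{ts} below satisfy \eqref{CLT}, and they satisfy \eqref{expansion} for every bounded real sequence $u_n$.
\end{theorem}

In particular, the model is LAN at $\vartheta=0$ when $\gamma=\infty$.

We begin the proof with the matrices involved, mostly suppressing their dependence on $n$. Let $\nabla$ be the $n\times n$ difference matrix, $(\nabla x)_i=x_i-x_{i-1}$ with $x_0=0$. Let $R$ be the matrix whose only nonzero entry is $R^{11}=1$, and set
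\[
F=\nabla\nabla^\top,\qquad D=F-2\nabla,\qquad G_\pm=a_\pm E_n+\gamma_nF.
\]
Comparing entries gives $\nabla+\nabla^\top=F+R$, and hence
\begin{equation}\label{identities}
\nabla^\top-\nabla=D+R,\qquad R=-\tfrac12(D+D^\top).
\end{equation}

Put $\kappa_n=N_n/n$, which equals $1$ if $\gamma<\infty$ and $\gamma_n^{-1/2}$ if $\gamma=\infty$. Since $F\leq4E_n\leq(4/a_\sigma)G_\sigma$ and $\gamma_nF\leq G_\sigma$, we have $\spn{G_\sigma^{-1/2}\nabla}^2=\spn{G_\sigma^{-1/2}FG_\sigma^{-1/2}}=O(\kappa_n^2)$. Both $F$ and $D$ have the form $\nabla M$ with $\spn{M}\leq2$. This gives our basic estimate:
\begin{equation}\label{basic}
\spn{G_\sigma^{-1/2}}=O(1),\qquad
\spn{G_\sigma^{-1/2}K}=O(\kappa_n)\quad\text{for }K\in\{\nabla,F,D\}.
\end{equation}
As $R$ has rank one, \eqref{identities} and \eqref{basic} also give
\begin{equation}\label{corner}
\|G_\sigma^{-1/2}RG_\tau^{-1/2}\|_F=\spn{G_\sigma^{-1/2}RG_\tau^{-1/2}}=O(\kappa_n).
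\end{equation}

Define the $2n\times2n$ matrices
\begin{gather*}
G=G_+\oplus G_-,\qquad\bar\nabla=\nabla\oplus\nabla,\qquad
U=\frac{1}{\sqrt2}\begin{bmatrix}E_n&E_n\\E_n&-E_n\end{bmatrix},\qquad
W=\sqrt n\,G^{-1/2}U\bar\nabla,\\
A_1=\frac{\rho nr_n}{2}\,G^{-1/2}\begin{bmatrix}0&D\\D^\top&0\end{bmatrix}G^{-1/2},\qquad
A_2=\frac{\rho nr_n}{2}\,G^{-1/2}\begin{bmatrix}-F&0\\0&F\end{bmatrix}G^{-1/2}.
\end{gather*}
The invertible matrix $W$ standardizes the data at $\vartheta=0$, and $A_1,A_2$ describe the effect of a small lag.

\begin{prop}\label{prop:covariance}
We have $WC_n(0)W^\top=E_{2n}$ and, for every bounded sequence $u_n$,
\[
\bigl\|WC_n(r_nu_n)W^\top-E_{2n}-u_nA_1-|u_n|A_2\bigr\|_F=O(N_n^{-1/4}).
\]
\end{prop}

\begin{proof}
The matrix $n\bar\nabla C_n(0)\bar\nabla^\top$ has diagonal blocks $E_n+\gamma_nF$ and off-diagonal blocks $\rho E_n$. Conjugation by $U$ turns it into $G$, which proves the first claim.

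Let $\vartheta=r_nu_n$. Call a pair $(i,j)$ exceptional if $\min\{i,j\}<n|\vartheta|$ or $0<|i-j|<n|\vartheta|$. There are at most $4n^2|\vartheta|$ such pairs. Fix $k,l\in\{1,2\}$ and put $\delta=\vartheta_l-\vartheta_k\in\{0,\pm\vartheta\}$. If $(i,j)$ is not exceptional, the times $s=i/n-\vartheta_k$ and $t=j/n-\vartheta_l$ are nonnegative and, with $\sgn0=0$,
\[
|s-t|=|i-j|/n+\delta\sgn(i-j)+|\delta|1_{\{i=j\}}.
\]
By \eqref{kernel}, the $(k,l)$ block of $C_n(\vartheta)-C_n(0)$ therefore agrees at such pairs with
\[
\Gamma_{kl}=-\frac{\rho_{kl}}{2}\bigl\{\delta\Sigma+|\delta|E_n+(\vartheta_k+\vartheta_l)\mathbf{1}\mathbf{1}^\top\bigr\},
\]
where $\Sigma^{ij}=\sgn(i-j)$ and $\mathbf{1}=(1,\dots,1)^\top$. All entries of both blocks are $O(|\vartheta|)$, uniformly in $(i,j)$, because \eqref{kernel} is Lipschitz. So $C_n(\vartheta)-C_n(0)=\Gamma+\Delta$ with $\Gamma=(\Gamma_{kl})$ and $\|\Delta\|_F^2=O(n^2r_n^3)$. Since $U$ commutes with $\bar\nabla$, \eqref{basic} gives $\spn{W}^2=O(n\kappa_n^2)$, and thus
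\[
\|W\Delta W^\top\|_F=O(n^2\kappa_n^2r_n^{3/2})=O(N_n^{-1/4}).
\]

It remains to compute $W\Gamma W^\top$. We have $\nabla\mathbf{1}\mathbf{1}^\top\nabla^\top=R$. Also $\Sigma=\nabla^{-1}-(\nabla^{-1})^\top$, so $\nabla\Sigma\nabla^\top=D+R$ by \eqref{identities}. Write $\equiv$ for equality up to an $O(r_n)$ scalar multiple of $R$ in each block. Using $-D=D^\top+2R$ in the last step, we get
\[
U\bar\nabla\Gamma\bar\nabla^\top U
\equiv-\frac{\rho}{2}\,U\begin{bmatrix}0&|\vartheta|F+\vartheta D\\|\vartheta|F-\vartheta D&0\end{bmatrix}U
\equiv\frac{\rho}{2}\begin{bmatrix}-|\vartheta|F&\vartheta D\\\vartheta D^\top&|\vartheta|F\end{bmatrix}.
\]
Multiply on the left and on the right by $\sqrt n\,G^{-1/2}$. The last matrix becomes $u_nA_1+|u_n|A_2$. By \eqref{corner}, the multiples of $R$ contribute $O(nr_n\kappa_n)=O(N_n^{-1/2})$ in Frobenius norm.
\end{proof}

The constants of the theorem enter through the next result, which is proved in Section \ref{section:appendix}.

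\begin{prop}\label{prop:information}
We have $\spn{A_1}+\spn{A_2}\to0$, $\|A_1\|_F^2\to2I_\gamma$ and $\|A_2\|_F^2\to2J_\gamma$.
\end{prop}

From now on we work under $\mathbb{P}_{n,0}$, so that $\zeta=W\mathbf{Z}_n$ is standard normal in $\mathbb{R}^{2n}$. For a symmetric matrix $H$ put $q(H)=\frac12(\zeta^\top H\zeta-\trace H)$, and define
\begin{equation}\label{ts}
\mathsf{T}_n=q(A_1),\qquad\mathsf{S}_n=q(A_2).
\end{equation}
If $H$ has eigenvalues $h_j$, then $q(H)=\frac12\sum_jh_j(\xi_j^2-1)$, where the coordinates $\xi_j$ of $\zeta$ in an orthonormal eigenbasis are independent and standard normal. In particular, $E[q(H)^2]=\frac12\|H\|_F^2$.

\begin{lem}\label{lem:gauss}
Let $H_n$ be symmetric $2n\times2n$ matrices with $\spn{H_n}\to0$ and $\|H_n\|_F=O(1)$. Then
\begin{gather}
\log\frac{\mathrm{d}\mathcal{N}(0,E_{2n}+H_n)}{\mathrm{d}\mathcal{N}(0,E_{2n})}(\zeta)=q(H_n)-\tfrac14\|H_n\|_F^2+o_p(1),\label{gauss1}\\
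E[e^{\mathrm{i}q(H_n)}]=\exp\bigl(-\tfrac14\|H_n\|_F^2+o(1)\bigr).\label{gauss2}
\end{gather}
\end{lem}

\begin{proof}
The eigenvalues of $H_n$ satisfy $\sum_j|h_j|^3\leq\spn{H_n}\|H_n\|_F^2\to0$. The left side of \eqref{gauss1} is
\[
\frac12\sum_j\Bigl\{\frac{h_j\xi_j^2}{1+h_j}-\log(1+h_j)\Bigr\}
=q(H_n)-\frac12\sum_j\frac{h_j^2(\xi_j^2-1)}{1+h_j}+\frac12\sum_j\Bigl\{\frac{h_j}{1+h_j}-\log(1+h_j)\Bigr\}.
\]
The first sum on the right is centered, with variance $O(\sum_jh_j^4)=o(1)$. The terms of the second are $-h_j^2/2+O(|h_j|^3)$. This proves \eqref{gauss1}. For \eqref{gauss2}, note that
\[
E[e^{\mathrm{i}q(H_n)}]=\prod_je^{-\mathrm{i}h_j/2}(1-\mathrm{i}h_j)^{-1/2}=\prod_j\exp\bigl(-h_j^2/4+O(|h_j|^3)\bigr).\qedhere
\]
\end{proof}

\begin{proof}[\upshape\textbf{Proof of Theorem \ref{thm:main}}]
The matrices $A_1$ and $A_2$ occupy different blocks. Hence, for bounded sequences $\alpha_n,\beta_n$, Proposition \ref{prop:information} gives
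\begin{equation}\label{norms}
\spn{\alpha_nA_1+\beta_nA_2}\to0,\qquad
\|\alpha_nA_1+\beta_nA_2\|_F^2=2(\alpha_n^2I_\gamma+\beta_n^2J_\gamma)+o(1).
\end{equation}
Applying \eqref{gauss2} to $\alpha A_1+\beta A_2$ with fixed $\alpha,\beta\in\mathbb{R}$, we find that $E[e^{\mathrm{i}(\alpha\mathsf{T}_n+\beta\mathsf{S}_n)}]$ tends to $e^{-(\alpha^2I_\gamma+\beta^2J_\gamma)/2}$. This proves \eqref{CLT}.

Now take $H_n=WC_n(r_nu_n)W^\top-E_{2n}$. Because $W$ is invertible, the left sides of \eqref{expansion} and \eqref{gauss1} coincide. Proposition \ref{prop:covariance} says that $\|H_n-u_nA_1-|u_n|A_2\|_F\to0$. Together with \eqref{norms} and the formula for $E[q(H)^2]$, this yields
\[
\spn{H_n}\to0,\quad
\|H_n\|_F^2=2u_n^2(I_\gamma+J_\gamma)+o(1),\quad
q(H_n)=u_n\mathsf{T}_n+|u_n|\mathsf{S}_n+o_p(1).
\]
So \eqref{expansion} follows from \eqref{gauss1}.
\end{proof}

\begin{rmk}
The statistics in display (2.8) of \citet{Koike} equal $q(A_1')$ and $q(A_2')$, where each block of $A_1'-A_1$ and $A_2'-A_2$ is an $O(nr_n)$ multiple of some $G_\sigma^{-1/2}RG_\tau^{-1/2}$. By \eqref{corner} they differ from \eqref{ts} by $O_p(N_n^{-1/2})$, so the theorem holds for them too.
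\end{rmk}

\begin{rmk}\label{rmk:forced}
The theorem fails if either misprint in Remark \ref{rmk:misprints} is taken literally. Our proof uses only that $\vartheta_2-\vartheta_1=\vartheta$ and $|\vartheta_1|,|\vartheta_2|\leq|\vartheta|$. In the model as printed, the parameters $r_n$ and $-r_n$ both give the relative delay $r_n$, so their log-likelihood ratios differ by $o_p(1)$. Then \eqref{expansion} would force $\mathsf{T}_n\to0$ in probability, whereas $I_\gamma>0$. As for the second misprint, the limit law of the log-likelihood ratio at $u_n=1$ determines $I_\gamma+J_\gamma$. For finite $\gamma$ we have $J_\gamma>0$ by Lemma \ref{lem:integrals}, so the factor $\rho^2$ cannot be dropped.
\end{rmk}

\section{Appendix: Proof of Proposition \ref{prop:information}}\label{section:appendix}

For a continuous $2\pi$-periodic function $f:\mathbb{R}\to\mathbb{C}$, write $\langle f\rangle=\frac{1}{2\pi}\int_{-\pi}^\pi f(x)\,\mathrm{d}x$ and $\hat f(j)=\langle fe^{-\mathrm{i}jx}\rangle$. Let $\Toep(f)$ be the $n\times n$ Toeplitz matrix with entries $\Toep(f)^{jl}=\hat f(j-l)$. It represents multiplication by $f$ followed by orthogonal projection onto the span of $e^{\mathrm{i}x},\dots,e^{\mathrm{i}nx}$, so
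\[
\Toep(1)=E_n,\qquad\trace\Toep(f)=n\langle f\rangle,\qquad\spn{\Toep(f)}\leq\|f\|_\infty.
\]
Set $\lambda(x)=2-2\cos x$, $d(x)=2\mathrm{i}\sin x$ and $g_\pm=a_\pm+\gamma_n\lambda$. Note that $|d|^2=\lambda(4-\lambda)$.

\begin{lem}\label{lem:trace}
If $(K,\varphi)$ is $(F,\lambda)$ or $(D,d)$, then
\[
\|G_\sigma^{-1/2}KG_\tau^{-1/2}\|_F^2=n\Bigl\langle\frac{|\varphi|^2}{g_\sigma g_\tau}\Bigr\rangle+O(\kappa_n^2).
\]
\end{lem}

\begin{proof}
Let $(M,m)$ be one of $(F,\lambda)$, $(D,d)$, $(D^\top,\bar d)$ and $(G_\pm,g_\pm)$. Then $m$ is a trigonometric polynomial of degree at most one, and $M$ agrees with $\Toep(m)$ outside the $(1,1)$ entry. For every $f$ and $1<j<n$ it follows that
\[
(M\Toep(f))^{jl}=\sum_{|h|\leq1}\hat m(h)\hat f(j-h-l)=\Toep(mf)^{jl}.
\]
Only the first and last rows can differ, so
\begin{equation}\label{rank}
\rank\bigl(M\Toep(f)-\Toep(mf)\bigr)\leq2.
\end{equation}
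The same bound holds for $(M,m)=(G_\pm^{-1},1/g_\pm)$: use \eqref{rank} for $G_\pm$ with $f/g_\pm$ in place of $f$, and multiply on the left by $G_\pm^{-1}$.

The quantity to be evaluated is the trace of $P=K^\top G_\sigma^{-1}KG_\tau^{-1}$. Put $p=|\varphi|^2/(g_\sigma g_\tau)$. Starting from $\Toep(1)=E_n$ and applying \eqref{rank} once for each of the four factors, we get $\rank(P-\Toep(p))\leq8$. The modulus of the trace of a matrix is at most its rank times its spectral norm. Hence
\[
|\trace P-n\langle p\rangle|\leq8\bigl(\spn{P}+\|p\|_\infty\bigr).
\]
By \eqref{basic}, $\spn{P}\leq\spn{G_\sigma^{-1/2}K}^2\spn{G_\tau^{-1}}=O(\kappa_n^2)$. Likewise $\|p\|_\infty=O(\kappa_n^2)$, since $|\varphi|^2\leq4\lambda$, $\|\lambda/g_\sigma\|_\infty=O(\kappa_n^2)$ and $g_\tau\geq a_\tau$.
\end{proof}

In the next lemma, $I_y$, $J_y$ and $b_\pm$ are defined as in \eqref{def:IJ}--\eqref{def:ends} with $y$ in place of $\gamma$.

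\begin{lem}\label{lem:integrals}
Let $0\leq y<\infty$ and $f_\pm=a_\pm+y\lambda$. Then
\[
I_y=\frac{\rho^2}{4}\Bigl\langle\frac{|d|^2}{f_+f_-}\Bigr\rangle,\qquad
J_y=\frac{\rho^2}{8}\sum_\sigma\Bigl\langle\frac{\lambda^2}{f_\sigma^2}\Bigr\rangle.
\]
In particular, $I_y$ and $J_y$ are positive and continuous in $y\in[0,\infty)$.
\end{lem}

\begin{proof}
For $y=0$ use $\langle|d|^2\rangle=2$ and $\langle\lambda^2\rangle=6$. Let $y>0$. The standard integral $\langle(a+y\lambda)^{-1}\rangle=\{a(a+4y)\}^{-1/2}$, valid for $a>0$, and its derivative in $a$ give
\[
\langle a_\sigma/f_\sigma\rangle=b_\sigma,\qquad
\langle a_\sigma^2/f_\sigma^2\rangle=\tfrac12(b_\sigma+b_\sigma^3).
\]
The formulas \eqref{def:IJ} now follow by integrating the partial fraction decompositions
\[
\frac{y^2\lambda(4-\lambda)}{f_+f_-}=\frac{1}{2\rho}\Bigl\{\frac{a_+(a_++4y)}{f_+}-\frac{a_-(a_-+4y)}{f_-}\Bigr\}-1,\qquad
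\frac{y^2\lambda^2}{f_\sigma^2}=1-\frac{2a_\sigma}{f_\sigma}+\frac{a_\sigma^2}{f_\sigma^2}.\qedhere
\]
\end{proof}

\begin{proof}[\upshape\textbf{Proof of Proposition \ref{prop:information}}]
We have $nr_n\kappa_n=N_n^{-1/2}$ and $n^3r_n^2=\kappa_n^{-3}$. By \eqref{basic}, both spectral norms are $O(N_n^{-1/2})$. By Lemma \ref{lem:trace}, and Lemma \ref{lem:integrals} with $y=\gamma_n$,
\[
\|A_1\|_F^2=2\kappa_n^{-3}I_{\gamma_n}+O(N_n^{-1}),\qquad
\|A_2\|_F^2=2\kappa_n^{-3}J_{\gamma_n}+O(N_n^{-1}).
\]
If $\gamma<\infty$, then $\kappa_n=1$ and the claim follows by continuity. If $\gamma=\infty$, then $\kappa_n^{-3}=\gamma_n^{3/2}$, and \eqref{def:IJ} shows that, as $y\to\infty$,
\[
y^{3/2}I_y\to\frac{\rho(\sqrt{a_+}-\sqrt{a_-})}{4}=I_\infty,\qquad y^{3/2}J_y\to0=J_\infty.\qedhere
\]
\end{proof}

\end{document}
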